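\documentclass[a4paper,12pt]{article}
\usepackage{amssymb,fullpage,amsmath,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{assu}{Assumption}
\renewcommand{\labelenumi}{(\alph{enumi})}

\begin{document}

\title{A short proof of the local limit theorem for sequences of simple random walks on graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In this article, the local limit theorem of Croydon and Hambly is given a short proof under its original hypotheses. Weak convergence alone is shown to produce, near each point of the limit space, one vertex at which the rescaled transition density is not too large and another at which it is not too small. Tightness then passes both bounds to any other nearby vertex. No decomposition of the error, covering argument or Arzel\`a--Ascoli theorem is needed. The converse statement and the extension to unbounded regions of time and space are also proved.
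\end{abstract}

\section{Introduction}

A central limit theorem gives the asymptotic probability of finding a random walk in a macroscopic set, whereas a local limit theorem (see \cite{Feller}, Section XV.5, for the classical case) gives that of finding it at a single vertex. Barlow and Hambly \cite{BH} passed from the first to the second for supercritical percolation clusters. Croydon and Hambly \cite{CH} then showed that this can be done for any suitably convergent sequence of graphs whose transition densities satisfy a tightness condition. The purpose of this article is to give a simpler proof of their result.

We begin with the setting, which is that of \cite{CH}. Let $(E,d_E)$ be a metric space, and let $F\subseteq E$ have compact intersection with every closed ball of $E$. Write $d_F$ for the restriction of $d_E$ to $F$, and $B_E(x,r)$, $B_F(x,r)$ for open balls in the two spaces. Fix a point $\rho\in F$ and a Radon measure $\nu$ of full support on $F$, which we also regard as a measure on $E$. Thus $0<\nu(B_F(x,r))<\infty$ for all $x\in F$ and $r>0$. Let $(q_t)_{t>0}$ be probability densities with respect to $\nu$ such that $(t,x)\mapsto q_t(x)$ is continuous on $(0,\infty)\times F$.

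Turning to the discrete objects, for each $n\geq 1$ let $G^n$ be a connected, locally finite graph with at least two vertices, whose vertex set satisfies $\rho\in V(G^n)\subseteq E$. Its graph distance is $d_{G^n}$, with open balls $B_{G^n}(x,r)$. It carries symmetric weights $\mu^n_{xy}$, positive on edges and zero elsewhere, and these define a measure by $\nu^n(\{x\}):=\sum_y\mu^n_{xy}$. Under $\mathbf{P}^n_\rho$, the simple random walk $(X^n_m)_{m\geq0}$ starts at $\rho$ and has transition probabilities $P_n(x,y):=\mu^n_{xy}/\nu^n(\{x\})$. Since $G^n$ may be bipartite, its transition density is averaged over two consecutive times:
\begin{equation}\label{qdef}
q^n_m(x):=\frac{\mathbf{P}^n_\rho(X^n_m=x)+\mathbf{P}^n_\rho(X^n_{m+1}=x)}{2\nu^n(\{x\})}.
\end{equation}
Distance, mass and time are rescaled by non-negative sequences $\alpha(n)$, $\beta(n)$ and $\gamma(n)$ respectively, each tending to infinity. The first hypothesis says that the rescaled objects converge.

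\begin{assu}\label{first} The following four conditions hold.
\begin{enumerate}
\item For some $c_1>0$ and all $n\geq1$,
\begin{equation}\label{lower}
d_{G^n}(x,y)\geq c_1\alpha(n)d_E(x,y),\qquad\forall x,y\in V(G^n).
\end{equation}
There is also a non-negative sequence $\tilde\alpha(n)=o(\alpha(n))$ such that, given $r>0$, we have for some $c_2<\infty$ and all large $n$ that
\begin{equation}\label{upper}
d_{G^n}(x,y)\leq c_2\alpha(n)d_E(x,y)+\tilde\alpha(n),\qquad\forall x,y\in V(G^n)\cap B_E(\rho,r).
\end{equation}
\item If $r>0$, then $d_E(x,V(G^n))\to0$ uniformly in $x\in B_F(\rho,r)$.
\item If $x\in F$ and $r>0$, then $\beta(n)^{-1}\nu^n(B_E(x,r))\to\nu(B_E(x,r))$.
\item If $x\in F$ and $r>0$, then, uniformly for $t$ in compact subintervals of $(0,\infty)$,
\[\mathbf{P}^n_\rho\left(X^n_{\lfloor\gamma(n)t\rfloor}\in B_E(x,r)\right)\to\int_{B_F(x,r)}q_t(y)\nu(dy).\]
\end{enumerate}
\end{assu}

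The second hypothesis is the tightness condition.

\begin{assu}\label{second} Whenever $I\subset(0,\infty)$ is a compact interval and $r>0$,
\[\lim_{\delta\to0}\limsup_{n\to\infty}\sup_{\substack{x,y\in B_{G^n}(\rho,\alpha(n)r):\\ d_{G^n}(x,y)\leq\alpha(n)\delta}}\sup_{t\in I}\beta(n)\left|q^n_{\lfloor\gamma(n)t\rfloor}(x)-q^n_{\lfloor\gamma(n)t\rfloor}(y)\right|=0.\]
\end{assu}

For $x\in E$, let $g_n(x)$ be a vertex of $G^n$ nearest to $x$. (We use only that $g_n$ fixes vertices and that $d_E(x,g_n(x))\leq d_E(x,V(G^n))+1/n$, so it does not matter whether the minimum distance is attained.) The main result is then the following.

\begin{thm}[\cite{CH}, Theorem 1]\label{bdd} Under Assumptions \ref{first} and \ref{second}, for every compact interval $I\subset(0,\infty)$ and $r>0$,
\begin{equation}\label{conc}
\lim_{n\to\infty}\sup_{x\in B_F(\rho,r)}\sup_{t\in I}\left|\beta(n)q^n_{\lfloor\gamma(n)t\rfloor}(g_n(x))-q_t(x)\right|=0.
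\end{equation}
In the other direction, if $V(G^n)\subseteq F$ for all $n$, then Assumption \ref{first} and the validity of (\ref{conc}) for all such $I$ and $r$ together imply Assumption \ref{second}.
\end{thm}

Uniformity over the whole of $F$ and over large times calls for a further hypothesis.

\begin{assu}\label{third} Any $x,y\in F$ have a midpoint, that is, a point $z\in F$ with $d_F(x,z)=d_F(z,y)=\frac12d_F(x,y)$. In addition, the following hold for every compact interval $I\subset(0,\infty)$.
\begin{enumerate}
\item The limiting densities decay:
\[\lim_{t\to\infty}\sup_{x\in F}q_t(x)=0,\qquad\lim_{r\to\infty}\sup_{x\in F\setminus B_F(\rho,r)}\sup_{t\in I}q_t(x)=0.\]
\item So do the discrete densities:
\[\lim_{t\to\infty}\limsup_{n\to\infty}\sup_{x\in V(G^n)}\beta(n)q^n_{\lfloor\gamma(n)t\rfloor}(x)=0,\]
\[\lim_{r\to\infty}\limsup_{n\to\infty}\sup_{x\in V(G^n)\setminus B_{G^n}(\rho,\alpha(n)r)}\sup_{t\in I}\beta(n)q^n_{\lfloor\gamma(n)t\rfloor}(x)=0.\]
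\end{enumerate}
\end{assu}

\begin{thm}[\cite{CH}, Theorem 2]\label{unbdd} Under Assumptions \ref{first}, \ref{second} and \ref{third}, for every $T_1>0$,
\[\lim_{n\to\infty}\sup_{x\in F}\sup_{t\geq T_1}\left|\beta(n)q^n_{\lfloor\gamma(n)t\rfloor}(g_n(x))-q_t(x)\right|=0.\]
\end{thm}

We know of two earlier routes to results such as Theorem \ref{bdd}. The first, which is the closest to ours, was introduced in \cite{BH}, Section 4, and is followed in \cite{CH}, in \cite{ADS}, Section 5, and in \cite{ACS}, Section 3. The error in the probability of a small ball is split into several terms (four in \cite{BH} and \cite{CH}), one of which is a multiple of the error in the density. The others are estimated relative to the volume of the ball, which yields a pointwise limit. A finite cover and a second application of tightness then give uniformity. The other route is through compactness in a function space: one extracts a uniformly convergent subsequence of densities and identifies its limit. For heat kernels, see \cite{Noda}, Section 8.4, and \cite{CCF}, Section 5; the corresponding results for densities on $\mathbb{R}^d$ are due to Boos \cite{Boos} and Sweeting \cite{Sweeting}. In the present setting, this route would require a uniform bound on the densities, an Arzel\`a--Ascoli theorem for varying domains, and a passage to the limit in integrals against varying measures.

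Like \cite{BH}, we test the densities on small balls, but we take from the test only a sign. If $a>q_t(x)$, then the integral over a small ball about $x$ of the rescaled density minus $a$ is eventually negative, and so the integrand is negative at \emph{some} vertex. This step needs no regularity of the discrete densities. Tightness enters afterwards, and only to compare that vertex with the one we are interested in. In particular, no oscillation bound is integrated, and no error has to be made small relative to the volume of a ball. Since the comparison applies to any sequence of vertices tending to $x$, it gives continuous convergence, which on a compact set is classically equivalent to uniform convergence (see \cite{Car}), and so no cover is needed either. The auxiliary vertices play a role similar to that of recovery sequences in $\Gamma$-convergence (see \cite{DM}). These devices are all standard, and our contribution is to observe that they suffice for (\ref{conc}).

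Both theorems are proved in Section \ref{proof}, which uses no result from the works cited above. For the converse part of Theorem \ref{bdd}, and for the deduction of Theorem \ref{unbdd}, we keep the ideas of \cite{CH} and express them in terms of sequences.

\section{Proof of the local limit theorems}\label{proof}

Throughout this section, we write
\[u_n(t,y):=\beta(n)q^n_{\lfloor\gamma(n)t\rfloor}(y),\qquad t>0,\ y\in V(G^n),\]
and allow $n$ to tend to infinity along an arbitrary subsequence. With this convention, Assumption \ref{second} says precisely that, for times $t_n$ in a compact subinterval of $(0,\infty)$ and vertices $y_n,z_n\in V(G^n)$,
\begin{equation}\label{tight}
\left.\begin{array}{r}d_{G^n}(\rho,y_n)=O(\alpha(n))\\ d_{G^n}(y_n,z_n)=o(\alpha(n))\end{array}\right\}\quad\Longrightarrow\quad u_n(t_n,y_n)-u_n(t_n,z_n)\to0.
\end{equation}
Indeed, for some $r$ and every $\delta$, such pairs eventually appear in the supremum in Assumption \ref{second}. Conversely, if that assumption fails, then taking $\delta=1/k$ at suitable indices $n_1<n_2<\cdots$ produces a counterexample to (\ref{tight}).

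We first show that weak convergence gives each of the two required bounds at some nearby vertex.

\begin{lem}\label{some} Suppose Assumptions \ref{first}(c) and \ref{first}(d) hold, and let $x\in F$ and $t_n\to t\in(0,\infty)$. If $q_t(x)<a$, then there are vertices $z_n\in V(G^n)$ such that $z_n\to x$ and $u_n(t_n,z_n)<a$ for all large $n$. The same is true with both inequalities reversed.
\end{lem}

\begin{proof} Let $B=B_E(x,\delta)$ and $s_n=t_n+1/\gamma(n)$, so that $s_n\to t$ as well. By (\ref{qdef}),
\begin{align*}
&\frac{1}{\beta(n)}\int_B\left(u_n(t_n,z)-a\right)\nu^n(dz)\\
&\qquad=\frac12\mathbf{P}^n_\rho\left(X^n_{\lfloor\gamma(n)t_n\rfloor}\in B\right)+\frac12\mathbf{P}^n_\rho\left(X^n_{\lfloor\gamma(n)s_n\rfloor}\in B\right)-a\frac{\nu^n(B)}{\beta(n)}\\
&\qquad\to\int_{B\cap F}\left(q_t(z)-a\right)\nu(dz).
\end{align*}
The limit follows from Assumptions \ref{first}(c) and \ref{first}(d), since $s\mapsto\int_{B\cap F}q_s\,d\nu$ is continuous by bounded convergence. For every sufficiently small $\delta$ it is negative, because $q_t<a$ near $x$ and $\nu$ has full support. Hence the set $S_n:=\{z\in V(G^n):u_n(t_n,z)<a\}$ meets $B$ for all large $n$. Thus $d_E(x,S_n)\to0$, which is the claim. Reversing the signs gives the other case.
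\end{proof}

\begin{proof}[Proof of Theorem \ref{bdd}] Since $I\times B_F(\rho,r)$ is relatively compact in $(0,\infty)\times F$ and $q$ is continuous, a failure of (\ref{conc}) would give, along a subsequence, points $(t_n,x_n)\to(t,x)$ in $I\times F$ with $u_n(t_n,g_n(x_n))\not\to q_t(x)$. We show that this is impossible.

By Assumption \ref{first}(b), $y_n:=g_n(x_n)\to x$. Given $a>q_t(x)$, take $z_n\to x$ from Lemma \ref{some}. As $y_n$ and $z_n$ have the same limit, (\ref{upper}) shows that they satisfy the hypotheses of (\ref{tight}), and so
\[\limsup_{n\to\infty}u_n(t_n,y_n)=\limsup_{n\to\infty}u_n(t_n,z_n)\leq a.\]
In the same way, $\liminf_{n\to\infty}u_n(t_n,y_n)\geq a$ for every $a<q_t(x)$. Therefore $u_n(t_n,y_n)\to q_t(x)$, which proves (\ref{conc}).

For the converse, let $t_n$, $y_n$ and $z_n$ satisfy the hypotheses of (\ref{tight}). By (\ref{lower}) and the inclusion $V(G^n)\subseteq F$, the points $y_n$ and $z_n$ stay in a fixed ball of $F$, and $d_F(y_n,z_n)\to0$. Since $g_n$ fixes vertices, (\ref{conc}) and the uniform continuity of $q$ on compact sets give
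\[u_n(t_n,y_n)-u_n(t_n,z_n)=q_{t_n}(y_n)-q_{t_n}(z_n)+o(1)\to0.\]
This establishes (\ref{tight}), and with it Assumption \ref{second}.
\end{proof}

For Theorem \ref{unbdd}, we need to know that $g_n$ sends distant points to distant vertices. The next result is a version of \cite{CH}, Lemma 5, in which finitely many halvings take the place of a geodesic.

\begin{lem}\label{far} Suppose Assumption \ref{first}(b) holds and any two points of $F$ have a midpoint. If $x_n\in F$ and $d_E(\rho,x_n)\to\infty$, then $d_E(\rho,g_n(x_n))\to\infty$.
\end{lem}

\begin{proof} Fix $R>0$, and let $n$ be so large that $d_E(\rho,x_n)\geq R$. Starting from $x_n$, move repeatedly to a midpoint of $\rho$ and the current point, stopping at the first point $w_n$ that lies in $B_F(\rho,2R)$. Then $d_E(\rho,w_n)\geq R$. Each move reduces the distance to $\rho$ by exactly its own length, so $d_E(x_n,w_n)\leq d_E(\rho,x_n)-R$. Consequently,
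\[d_E(\rho,g_n(x_n))\geq d_E(\rho,x_n)-d_E(x_n,V(G^n))-\frac1n\geq R-d_E(w_n,V(G^n))-\frac1n.\]
The right-hand side tends to $R$ by Assumption \ref{first}(b), and $R$ is arbitrary.
\end{proof}

\begin{proof}[Proof of Theorem \ref{unbdd}] If the result is false, then along a subsequence there are $t_n\geq T_1$ and $x_n\in F$ for which $|u_n(t_n,g_n(x_n))-q_{t_n}(x_n)|$ is bounded away from zero. By Theorem \ref{bdd}, the sequence $(t_n,x_n)$ is unbounded. Passing to a further subsequence, we may suppose either that $t_n\to\infty$, or that $t_n$ is bounded and $d_E(\rho,x_n)\to\infty$. In both cases $q_{t_n}(x_n)\to0$ by Assumption \ref{third}(a), so we obtain a contradiction by showing that $u_n(t_n,g_n(x_n))\to0$.

Suppose that $t_n\to\infty$. The symmetry of the weights gives $q^n_{m+1}(y)=\sum_zP_n(y,z)q^n_m(z)$, so $\sup_yq^n_m(y)$ is non-increasing in $m$. Thus, for every $T>0$,
\[\limsup_{n\to\infty}u_n(t_n,g_n(x_n))\leq\limsup_{n\to\infty}\sup_{y\in V(G^n)}u_n(T,y),\]
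and the right-hand side vanishes as $T\to\infty$ by the first limit in Assumption \ref{third}(b).

In the remaining case, Lemma \ref{far} and (\ref{lower}) give $d_{G^n}(\rho,g_n(x_n))/\alpha(n)\to\infty$. The second limit in Assumption \ref{third}(b) then yields $u_n(t_n,g_n(x_n))\to0$, as required.
\end{proof}

\end{document}
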